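# Global well-posedness and convergence of the Glimm scheme for inhomogeneous balance laws without genuine nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence, uniqueness and $L^1$ stability of small BV solutions of strictly hyperbolic systems $u_t+f(t,x,u)_x=g(t,x,u)$. The characteristic fields need not be genuinely nonlinear or linearly degenerate. The coefficients must be integrable along curves close to characteristics, and a curvature term must be integrable in space-time. This criterion covers large time-integrable coefficients, non-resonant stationary sources, large supersonic steady states and superpositions of moving sources. The whole family of generalized Glimm approximations converges, for every equidistributed sampling sequence. This corrects and extends the main theorem of Hong and LeFloch.

## 1. Introduction

Consider
$$u_t+\partial_x f(t,x,u)=g(t,x,u),\qquad u(0,\cdot)=u_0,\qquad u\in\mathbb R^n. \tag{1}$$
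The maps $f,g$ are smooth near $[0,\infty)\times\mathbb R\times\{|u|\le\rho\}$. Subscripts on coefficients denote partial derivatives. We write $z=(t,x)$, $A=f_u$, $q=g-f_x$, and assume:

**(H)** $A$ has real eigenvalues with $\lambda_{i+1}-\lambda_i\ge c_0>0$, and $A$ and each of its $u$-derivatives is bounded.

The condition that every field be genuinely nonlinear or linearly degenerate will be called (GNL). We do not assume it.

### 1.1 Previous results

Hong and LeFloch [HL, Theorems 4.3 and 5.1] assume (GNL), small BV data, and smallness of $A_{tu},A_{xu},q,q_u$ in $L^1$. Their proof uses the norm $L^1_tL^\infty_x$. They state that a subsequence of their version of Glimm's scheme [Gl] converges to a global BV entropy solution. Section 1.4 shows that further hypotheses are needed.

The other results closest to ours are the following.

- For fluxes $f(t,x,u)$, Dafermos and Hsiao [DH] proved local existence, and global existence for dissipative sources. Christoforou [Ch2] proved global existence for small time-integrable inhomogeneities, with speeds bounded away from zero. Both use the classical interaction estimates for (GNL) systems.
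- Under (GNL), small non-resonant sources integrable in $x$ were treated by Liu [Li2], Amadori, Gosse and Guerra [AGG], and Guerra, Marcellini and Schleper [GMS]. The last two papers include uniqueness. Lien [Ln] treated a moving source.
- Without (GNL), the homogeneous problem is well posed, by Bianchini and Bressan [BB]. Bressan and De Lellis [BDL] proved uniqueness among Liu-admissible solutions. For the homogeneous Glimm scheme see [LY, Bi1, BM, BaM].
- Without (GNL) and with $A=A(u)$, sources were treated globally in the dissipative case by Christoforou [Ch1], and locally in time by Ancona, Caravenna and Marson [ACM].

### 1.2 The theorem

Fix $\Lambda>\sup|\lambda_i|$ and $\eta>0$. A constant is *structural* if it depends only on $n,\rho,\eta,\Lambda$, on $\Lambda-\sup|\lambda_i|$, and on the bounds in (H).

Choose any smooth map $p(z,u)\in\mathbb R^n$, and put
$$b=q-Ap,\qquad \kappa=b_x-p_t+b_up-p_ub .$$
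Solutions of $u_x=p$, $u_t=b$ solve (1), and we regard them as containing no waves. The curvature $\kappa$ is the obstruction to their existence, and it will be the rate at which waves are created. For $p=0$ we have $\kappa=q_x$. Define
$$\omega(z)=\sup_{|u|\le\rho}\big(|A_t|+|A_x|+|A_{tu}|+|A_{xu}|+|p|+|p_u|+|b|+|b_u|\big),$$
$$\mathcal N_t(w)=\|w\|_{L^\infty}+\big|D_xw-p(t,x,w)\,dx\big|(\mathbb R).$$

We use the following families of Lipschitz curves $x=y(t)$:

- $\Gamma_i$, for $1\le i\le n$: curves with $|\dot y-\lambda_i(t,y,0)|\le\eta$;
- $\Gamma_0$: curves with $\lambda_1(t,y,0)-\eta\le\dot y\le\lambda_n(t,y,0)+\eta$;
- $\Gamma_*$: lines with $\dot y=\Lambda$.

Set $\|w\|_\Gamma=\sup_{y\in\Gamma}\int|w(t,y(t))|\,dt$.

An *admissible solution* is a weak solution $u\in C([0,\infty);L^1_{loc})$ with two properties. It has locally bounded variation in $x$, locally uniformly in $t$. It satisfies Liu's condition (recalled in Section 2) at $\mathcal H^1$-almost every approximate jump.

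**Theorem 1.** Assume (H). There is a structural $\delta_0>0$, and for every $M>0$ there are $\varepsilon_0,C_*>0$, depending only on $M$ and structural constants, with the following property. Suppose that for some $p$ and some continuous functions $\omega_0,\omega_1,\kappa_0,\kappa_1\ge0$ of $z$,
$$\omega\le\omega_0+\omega_1,\qquad |\kappa(z,u)|\le\kappa_0(z)+\kappa_1(z)|u|,$$
$$\|\omega_0\|_{\Gamma_0}+\|\omega\|_{\Gamma_*}+\|\kappa_1\|_{L^1(dt\,dx)}\le M,\qquad \max_{1\le i\le n}\|\omega_1\|_{\Gamma_i}\le\delta_0,$$
$$\varepsilon:=\mathcal N_0(u_0)+\|(b+\Lambda p)(\cdot,0)\|_{\Gamma_*}+\|\kappa_0\|_{L^1(dt\,dx)}\le\varepsilon_0 .$$
Then:

**(a)** Problem (1) has a global admissible solution with $\mathcal N_t(u(t))\le C_*\varepsilon\le\delta_0$ for all $t\ge0$. It satisfies the entropy inequality for every smooth convex entropy pair.

**(b)** It is unique among admissible solutions with $\sup_t\mathcal N_t\le\delta_0$. Any two solutions in this class satisfy
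$$\|u(t)-\tilde u(t)\|_{L^1(-\ell,\ell)}\le C_{T,\ell}\,\|u(0)-\tilde u(0)\|_{L^1(-\ell',\ell')},\qquad 0\le t\le T,$$
where $\ell'=\ell+C(T+1)$ and $C$ is structural.

**(c)** For every equidistributed sampling sequence, the scheme (11) is defined on any given compact set once the mesh size $h$ is small. The whole family converges to $u$ in $L^1_{loc}$ as $h\to0$, locally uniformly in $t$.

For $p=0$, scheme (11) is the Hong–LeFloch scheme.

### 1.3 Consequences, and what is new

Each corollary assumes (H) and that $\|u_0\|_\infty+TV(u_0)$ is sufficiently small.

**Corollary 2 (the Hong–LeFloch setting).** Suppose that
$$\int_0^\infty\sup_{x,u}\big(|A_t|+|A_x|+|A_{tu}|+|A_{xu}|+|q_u|\big)dt+\iint\sup_u|q_{xu}|\,dx\,dt$$
is finite, of any size. Then (a)–(c) hold with $p=0$ if $\int\sup_x|q(t,x,0)|\,dt+\iint|q_x(t,x,0)|\,dx\,dt$ is sufficiently small. In particular, no smallness of the coefficients is needed when $u=0$ is a solution.

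*Proof.* Take $\omega_0=\omega$, $\omega_1=0$, $\kappa_0=|q_x(\cdot,0)|$ and $\kappa_1=\sup_u|q_{xu}|$. ∎

**Corollary 3 (stationary coefficients).** Let $f,g$ be independent of $t$, with $|\lambda_i|\ge2\eta$. Put $\Omega(x)=\sup_u(|A_x|+|A_{xu}|+|q|+|q_u|)$. Then (a)–(c) hold in each of these cases:

1. $\int\Omega$ is small;
2. all speeds have the same sign, $\int\Omega<\infty$, and $\int|q(x,0)|\,dx$ is sufficiently small.

*Proof.* Take $p=A^{-1}q$, so that $b=\kappa=0$ and $\omega\le C\Omega$. Take $\omega_1=\omega$ in case 1 and $\omega_0=\omega$ in case 2. Along the relevant curves, $\dot y$ has a fixed sign and is bounded away from zero. ∎

Subtracting a steady solution preserves the form of (1). So case 2 gives global BV stability of any smooth steady Euler flow in a duct whose states lie in a compact part of the supersonic region. The logarithm of the cross-section need only have finite total variation.

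**Corollary 4 (many moving sources).** Let $f=f(u)$ and $g=\sum_{j=1}^Ng_j(x-c_jt,u)$, with $|c_j-\lambda_i|\ge2\eta$ and $|c_j|\le\Lambda-1$. Put $\Omega_j=\sup_u(|g_j|+|g_{j,u}|)$. Then (a)–(c) hold if $\sum_j\int\Omega_j$ is small. The threshold is independent of $N$ and of the differences $c_j-c_k$.

*Proof.* Take $p=\sum p_j$, where $p_j=(A-c_j)^{-1}g_j$. Then $b=-\sum c_jp_j$ and $\kappa=\sum_{j,k}(c_k-c_j)p_{j,u}p_k$. Take $\omega_1=\omega$ and $\kappa_0=\sup_u|\kappa|$, and use
$$\iint|c_k-c_j|\,\Omega_j(x-c_jt)\,\Omega_k(x-c_kt)\,dx\,dt\le\int\Omega_j\int\Omega_k .\qquad∎$$

To my knowledge, Theorem 1 is the first global existence and uniqueness theorem for general systems with flux $f(t,x,u)$ without (GNL). The criterion appears to be new even under (GNL). It joins the time-integrable and non-resonant regimes, allows large coefficients, and covers cases such as Corollary 4 that belong to neither regime.

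The theorem has three limitations. The coefficients must be smooth. Dissipation is not exploited, so the dissipative results of [DH, Ch1] are not included. The constant in (b) is not claimed to be uniform in time.

### 1.4 Why such hypotheses are needed

*A condition on $q_x$.* Let $u_t=\epsilon e^{-t}\sin(x^3)/(1+x^2)$ and $u_0=0$. The quantities in [HL] are small in both $L^1_{t,x}$ and $L^1_tL^\infty_x$. Yet $TV(u(t))=\infty$ for $t>0$.

*A condition on $A_t$.* Let $v_t=w_x$ and $w_t=(1+\epsilon\cos t)v_x$. All four quantities in [HL] vanish. The Fourier transform $\hat v(t,\tfrac12)$ solves Mathieu's equation in its first instability zone. Hence there are arbitrarily small smooth data for which $TV(v(t))$ is unbounded.

*Smallness of $\omega_1$.* Let $v_t-v_x=a(x)w$ and $w_t+w_x=a(x)v$, where $0\le a\in C_c^\infty$ and $\int a>\pi/2$. For a mode $e^{\mu t}R(x)(\cos\vartheta,\sin\vartheta)$ one has $\vartheta'=a-\mu\sin2\vartheta$. Start with $\vartheta=0$ to the left of the support of $a$. At its right end, $\vartheta>\pi/2$ if $\mu=0$, and $\vartheta<\pi/4$ if $\mu$ is large. Some $\mu>0$ therefore gives $\vartheta=\pi/2$. This is a growing mode that decays at both spatial infinities. So $\int\Omega<\infty$ does not suffice in Corollary 3(1).

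### 1.5 Method and credits

The convex-envelope construction of waves follows [BB, Bi1], with an explicit vector field in place of the center manifold. Interactions within one family are controlled by the area between a reduced flux and its envelope. This is a version for systems of Caravenna's scalar functional [Ca]; compare also [BaM]. The scheme combines ideas of [Li2, DH, HL]. Deterministic sampling goes back to Liu [Li1], but we replace wave tracing by a summation by parts (Lemma 9). This also permits space-dependent weights in the Glimm functional. The uniqueness proof adapts [BDL].

Below, $C$ denotes structural constants. In Sections 2 and 3, states and strengths are smaller than a suitable structural constant.

## 2. Waves

Fix a family $i$, and let $\bar\lambda=\lambda_i(z,0)$. Let $l=l_i(z)$ be a smooth unit left eigenvector of $A(z,0)$. Normalize the right eigenvector $r=r_i(z,u)$ by $l\cdot r=1$. We often suppress $z$.

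For small $u$, $v\in\mathbb R$ and $\sigma-\bar\lambda$, define $R=R(u,v,\sigma)$ by
$$l\cdot R=1,\qquad \big(A(u)-\sigma-v\,r_u(u)\big)R\in\mathbb R\,r(u). \tag{2}$$
This is a linear system for $R$ and one multiplier, and it is uniformly invertible near $(0,0,\bar\lambda)$. Thus $R$ has bounded derivatives in $(u,v,\sigma)$. Since $R(u,0,\sigma)=r(u)$,
$$|R_\sigma|\le C|v|. \tag{3}$$
The $z$-derivatives of $A,l,\bar\lambda,r,r_u,R$ are $O(\omega)$. Put $d(z,\tilde z)=|z-\tilde z|\max_{[z,\tilde z]}\omega$.

We use standard properties of the convex envelope $G=\operatorname{conv}F$ of a $C^{1,1}$ function on an interval:

- $G$ is affine on each component of $\{F>G\}$;
- $\min F'\le G'\le\max F'$ and $\operatorname{Lip}G'\le\operatorname{Lip}F'$;
- $F'\mapsto G'$ is an $L^1$ contraction, because it preserves order and integrals.

Let $\mathcal X$ be the set of $Y:[0,1]\to\mathbb R^n$ with $|Y|\le\sup|R|$ and $\operatorname{Lip}Y\le1$. It is complete in $L^1$. Given a left state $w$, a strength $s\in\mathbb R$ and $Y\in\mathcal X$, set
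$$u(\theta)=w+s\int_0^\theta Y,\qquad F(\theta)=\int_0^\theta\big[\bar\lambda+l\,(A(u)-A(0))Y\big],$$
$$\sigma=(\operatorname{conv}F)',\qquad v=s\,(F-\operatorname{conv}F),\qquad \mathcal TY=R(u,v,\sigma).$$
Here $|v|\le C|s|$ and $|\sigma-\bar\lambda|\le C(|w|+|s|)$. By (3) and the envelope properties,
$$\operatorname{Lip}(\mathcal TY)\le C|s|,\qquad \|\mathcal TY-\mathcal T\tilde Y\|_1\le C|s|\,\|Y-\tilde Y\|_1 .$$
So $\mathcal T$ has a unique fixed point in $\mathcal X$. We call it the *$i$-wave* $\mathsf w=(z,w,s)$.

For fixed $Y$, changing the parameters changes $\mathcal TY$ in $L^1$ by at most $C(|s-\tilde s|+|w-\tilde w|+d(z,\tilde z))$. The same Lipschitz bound therefore holds for the fixed point $Y$, and for $F'$ and $\sigma$, in $L^1$. The right state of the wave is
$$\Psi^i_sw=w+sP_i(z,w,s),\qquad P_i=\int_0^1Y. \tag{4}$$
The function $P_i$ is Lipschitz in the same sense, and $P_i(z,w,0)=r_i(z,w)$.

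At the fixed point $l\cdot Y=1$, so $F'=lA(u)Y$. Since $l\,r_u=0$, the multiplier in (2) equals $F'-\sigma$. Hence, along the wave,
$$d\big(f(u)-v\,r(u)\big)=\sigma\,du,\qquad l\cdot du=s\,d\theta,\qquad sv\ge0,\qquad v(0)=v(1)=0. \tag{5}$$

We attach to the wave an area $a$ and a pair $\mathfrak m=(\mu,\nu)$ of measures on the speed interval $[-\Lambda,\Lambda]$:
$$a=s^2\!\int_0^1(F-\operatorname{conv}F),\qquad \langle\mu,\psi\rangle=|s|\!\int_0^1\psi(\sigma),\qquad \langle\nu,\psi\rangle=s\!\int_0^1\psi(\sigma)Y .$$
Note that $|\nu|\le C\mu$, and that $J=\langle\nu,1\rangle$ is the jump across the wave. Let $\|\cdot\|_*$ be the norm dual to $C^2[-\Lambda,\Lambda]$. For two $i$-waves put
$$\operatorname{dist}(\mathsf w,\tilde{\mathsf w})=|s-\tilde s|+|s|\big(|w-\tilde w|+d(z,\tilde z)\big).$$
Each quantity above is $s$, $|s|$ or $s^2$ times a bounded Lipschitz function. Therefore
$$\|\mathfrak m-\tilde{\mathfrak m}\|_*\le C\operatorname{dist},\qquad |a-\tilde a|\le C(|s|+|\tilde s|)\operatorname{dist}. \tag{6}$$

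**Fans.** A *fan* $\alpha$ at $z$ consists of consecutive waves of families $1,\dots,n$, with strengths $\alpha_i$. Write $|\alpha|=\sum|\alpha_i|$, and let $\mathfrak m_i(\alpha)$ be the measures of its $i$-wave. For fans, $a,\mu,\nu$ and $\operatorname{dist}$ are sums over $i$.

By (4), the jump across a fan with left state $w$ is $J=\mathbf P(z,w,\alpha)\alpha$. The matrix $\mathbf P$ is Lipschitz and close to the eigenvector matrix of $A(z,0)$. By the contraction principle, any two small states $u^-,u^+$ are joined by a unique small fan, and $|\alpha|$ is comparable to $|u^+-u^-|$. Subtracting the equations for two fans gives
$$\operatorname{dist}(\alpha,\tilde\alpha)\le C|J-\tilde J|+C|\alpha|\big(|w-\tilde w|+d(z,\tilde z)\big). \tag{7}$$

A fan can be cut at any speed $\xi$ into the parts $\{\sigma\le\xi\}$ and $\{\sigma>\xi\}$. At the cut $v=0$, because $\sigma$ is locally constant where $v\ne0$. By uniqueness of the fixed point, both parts are fans. Strengths, areas and measures are additive under cutting. The state at the cut is
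$$W(\xi)=u^-+\nu(\{\sigma\le\xi\}).$$
By (5), $W(x/t)$ is a weak solution of the Riemann problem for the flux $f(z,\cdot)$.

**Liu's condition.** Parametrize the $i$-th Hugoniot curve $w_H(\tau)$ from $u^-$ by $\tau=l\cdot(w_H-u^-)$, and let $\lambda_H(\tau)$ be its speed. The shock from $u^-$ to $w_H(s)$ satisfies Liu's condition if $\lambda_H(s)\le\lambda_H(\tau)$ for all $\tau$ between $0$ and $s$.

**Lemma 5.** Let $u^-$, $w$ and $\lambda-\bar\lambda$ be small, and let $\tau=l\cdot(w-u^-)\ne0$. If
$$f(w)-f(u^-)-\lambda(w-u^-)=v\,r(w)\quad\text{with}\quad\tau v\ge0,$$
then $\lambda\le\lambda_H(\tau)$.

*Proof.* Let $\bar A$ be the average of $A$ on the segment from $w_H=w_H(\tau)$ to $w$. Then
$$(\bar A-\lambda)(w-w_H)=v\,r(w)+(\lambda-\lambda_H)(w_H-u^-).$$
The vector $w-w_H$ lies in $\ker l$, where $\bar A-\lambda$ is bounded below. Also $l(\bar A-\lambda)$ is small. Applying $l$ therefore gives
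$$|v+\tau(\lambda-\lambda_H)|\le\tfrac12\big(|v|+|\tau(\lambda-\lambda_H)|\big).$$
This is impossible if $\tau v\ge0$ and $\lambda>\lambda_H$. ∎

By (5) and Lemma 5, all jumps of $W$ satisfy Liu's condition. Under (GNL), $W$ is thus Lax's solution.

## 3. Interactions

**Lemma 6.** Consider the $i$-waves $\mathsf w'=(z,w,s')$, $\mathsf w''=(z,\Psi^i_{s'}w,s'')$ and $\mathsf w=(z,w,s'+s'')$. Let $S=|s'|+|s''|$.

1. If $s's''\ge0$, then $E:=a-a'-a''\ge0$ and $\|\mathfrak m-\mathfrak m'-\mathfrak m''\|_*\le CE$.
2. If $s's''<0$ and $c=\min(|s'|,|s''|)$, then $\|\mathfrak m-\mathfrak m'-\mathfrak m''\|_*\le Cc$ and $|J-J'-J''|+|a-a'-a''|\le CSc$.

*Proof.* For part 2, the stronger incoming wave is at distance $O(c)$ from $\mathsf w$. The weaker one has $\|\mathfrak m\|_*=O(c)$ and area $O(c^2)$. Apply (6). The bound $|J-J'-J''|\le C|s's''|$ follows from (4).

For part 1, parametrize by $\tau=S\theta\in[0,S]$. Let $\hat Y$ be the concatenation of the two incoming fixed points. It is continuous at $\tau_0=|s'|$, where $v=0$. So it has Lipschitz constant at most $C$ in $\tau$, and it defines an element of $\mathcal X$.

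Let $\hat u$ be the concatenated curve and $\hat F(\tau)=\int_0^\tau lA(\hat u)\hat Y$. Let $G_*$ be the convex envelope of $\hat F$ on $[0,S]$. Let $G$ be formed from the separate envelopes on $[0,\tau_0]$ and $[\tau_0,S]$. Put
$$H=\hat F-G\ge0,\qquad D=G-G_*\ge0,\qquad E_0=\int_0^SD .$$
Then $H=|v|$ along the incoming waves, and $\int H=a'+a''$.

If $\hat F(\tau_0)=G_*(\tau_0)$, then $D=0$. Otherwise $D$ vanishes outside the component of $\{\hat F>G_*\}$ containing $\tau_0$. On this component $G_*'$ is a constant $\sigma_*$, and $D$ is convex on each side of $\tau_0$. Thus $D$ is nondecreasing before $\tau_0$ and nonincreasing after it. Since $H$ vanishes at $0,\tau_0,S$ and $|H'|\le C$, integration by parts on each side gives
$$\int H|D'|\le CE_0. \tag{8}$$

Next, $D'=\hat F'-H'-G_*'$. We have $\int D'G_*'=0$. We also have $\int H'G'=0$, because $G'$ is constant on each component of $\{H>0\}$. Hence
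$$\int|D'|^2=\int D'\hat F'+\int H'G_*'=-\int D\hat F''-\int HG_*''\le CE_0. \tag{9}$$

Passing from $\hat Y$ to $\mathcal T\hat Y$ replaces $|v|=H$ by $H+D$, and $\sigma=G'$ by $G_*'$. By (3) and (8),
$$\int|\mathcal T\hat Y-\hat Y|\,d\tau\le C\int(D+H|D'|)\le CE_0 .$$
The contraction estimate now gives $\int(|Y-\hat Y|+|\sigma-G_*'|)\,d\tau\le CE_0$ for the outgoing wave. Its reduced flux differs uniformly from $\hat F$ by $O(E_0)$. So $a=\int(H+D)+O(SE_0)$, and $E\ge E_0/2$.

Finally, let $\|\psi\|_{C^2}\le1$, and let $Z=1$ or $Z=\hat Y$. By Taylor's formula and (9),
$$\int\big(\psi(G')-\psi(G_*')\big)Z=-\psi'(\sigma_*)\int DZ'+O\Big(\int|D'|^2\Big)=O(E_0).$$
This proves the bound on $\mathfrak m$. ∎

For two fans define
$$Q(\alpha,\beta)=\sum_{i>j}|\alpha_i\beta_j|,\qquad c(\alpha,\beta)=\tfrac12\sum_i\big(|\alpha_i|+|\beta_i|-|\alpha_i+\beta_i|\big).$$

**Lemma 7.** Let $\alpha,\beta,\gamma$ be the fans at $z$ joining $u_L$ to $u_M$, $u_M$ to $u_R$, and $u_L$ to $u_R$. Let $S=|\alpha|+|\beta|$ and $c=c(\alpha,\beta)$. There is $E\ge0$ such that, with $I=Q(\alpha,\beta)+E$,
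$$\begin{aligned}
|\gamma-\alpha-\beta|&\le C(I+Sc),\\
|a(\gamma)-a(\alpha)-a(\beta)-E|&\le CS(I+c),\\
\|\mathfrak m_i(\gamma)-\mathfrak m_i(\alpha)-\mathfrak m_i(\beta)\|_*&\le C(I+c).
\end{aligned} \tag{10}$$

*Proof.* We modify the chain of $2n$ consecutive waves, keeping $u_L$ fixed. If an intermediate state moves by $e$, all later states move by $O(e)$. The later waves then move a distance $O(Se)$.

First reorder the chain as $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$, by transposing adjacent pairs $(\alpha_i,\beta_j)$ with $i>j$. By (4), each transposition moves the two waves, and the state following them, by $O(|\alpha_i\beta_j|)$.

Next merge the pairs $(\alpha_i,\beta_i)$ one at a time, using Lemma 6. Let $E$ be the sum of the area gains from part 1 of that lemma.

The result is a fan with strengths $\alpha+\beta$, whose right state is within $C(I+Sc)$ of $u_R$. By (7), it is within distance $C(I+Sc)$ of $\gamma$. Applying (6) at each step gives (10). ∎

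## 4. The scheme and its stability

Let $(\xi_k)$ be equidistributed in $[-\Lambda,\Lambda]$. Put $x_m=m\Lambda h$ and $z_{k,m}=(kh,x_m)$. States $U^k_m$ are defined for $k+m$ odd, starting from $U^0_m=u_0(x_m+)$. For $k+m$ even, set
$$\begin{aligned}
u^\pm&=U^k_{m\pm1}\mp\Lambda h\,p(z_{k,m\pm1},U^k_{m\pm1}),\\
U^{k+1}_m&=W(\xi_k)+h\,b\big(z_{k,m},W(\xi_k)\big).
\end{aligned} \tag{11}$$
Here $W$ belongs to the fan $\gamma^{k,m}$ at $z_{k,m}$ joining $u^-$ to $u^+$. We denote its measures by $\mathfrak m_i^{k,m}=(\mu_i^{k,m},\nu_i^{k,m})$. Define $u^h=U^k_m$ on $[kh,(k+1)h)\times[x_{m-1},x_{m+1})$.

Fix $T$, and let $\Delta_T=\{t\ge0,\ |x|\le\Lambda(T-t)\}$. The *cone* of a state node $(k_0,m_0)$ consists of the nodes with $|m-m_0|\le k_0-k$. We work in the cone of $(N_T,0)$, where $N_T$ is the largest odd integer with $N_Th\le T$, and in its subcones.

Constants $C_T$ may depend on $T$ and on all the data. They do not depend on $h$, the subcone or the time level. Terms $o(1)$ as $h\to0$ are uniform in the same sense.

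Let $y_k=\max_m|U^k_m|+\sum_m|\gamma^{k,m}|$, taken over the largest cone. We argue by induction, assuming
$$y_k\le\delta\qquad(k<N). \tag{12}$$
The number $\delta=\delta(M)\le\delta_0$ is chosen below. It is small enough that all $i$-wave speeds lie in $(-\Lambda,\Lambda)$ and within $\eta/2$ of $\lambda_i(z,0)$. For small $h$, level $N$ is then well defined.

### 4.1 One diamond

Let $k<N$, with $k+m$ odd. Write $z=z_{k,m}$, $z'=z_{k+1,m}$ and $U=U^k_m$. The fans entering $z'$ are the part $\alpha$ of $\gamma^{k,m-1}$ with $\sigma>\xi_k$, and the part $\beta$ of $\gamma^{k,m+1}$ with $\sigma\le\xi_k$. The fan $\alpha$ ends at $w_-$ and $\beta$ starts at $w_+$, where $w_\pm=U\pm\Lambda h\,p(z,U)$.

The outgoing fan $\gamma$ joins the image under $\Theta_-$ of the left state of $\alpha$ to the image under $\Theta_+$ of the right state of $\beta$. Here
$$\Theta_\pm(w)=w'\mp\Lambda h\,p(z_{k+1,m\pm1},w'),\qquad w'=w+h\,b(z_{k,m\pm1},w).$$
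Since $\omega$ is locally Lipschitz, $\|\Theta_\pm-\mathrm{id}\|_{C^1}$ and $d(z_{k,m\pm1},z')$ are at most $Ch\omega(z)+C_Th^2$. Taylor expansion at $(z,U)$ gives
$$\Theta_\pm(w_\pm)=U+hb-\Lambda^2h^2(p_x+p_up)\pm\Lambda h^2\kappa+O(C_Th^3).$$

Insert the intermediate state $\Theta_-(w_-)$ between the end states of $\gamma$. This defines two fans $\tilde\alpha,\tilde\beta$ at $z'$. By (7), they are within distance $Ce$ of $\alpha,\beta$, where
$$e=h\omega(z)S+h^2|\kappa(z,U)|+C_T(h^2S+h^3),\qquad S=|\alpha|+|\beta| .$$
Apply Lemma 7 to $\tilde\alpha,\tilde\beta$, and then (6). With $c=c(\alpha,\beta)$ and $I=Q(\alpha,\beta)+E$, we get
$$\begin{aligned}
|\gamma-\alpha-\beta|&\le C(I+\delta c+e),\\
a(\gamma)-a(\alpha)-a(\beta)&\ge E-C\delta(I+c+e),\\
\|\mathfrak m_i(\gamma)-\mathfrak m_i(\alpha)-\mathfrak m_i(\beta)\|_*&\le C(I+c+e).
\end{aligned} \tag{13}$$
On each level, $\sum_me\le C_Th$. Also $|\gamma|\le C(S+e)$, so $y_N\le C\delta$ for small $h$.

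### 4.2 A weighted functional

Let $\phi_1,\dots,\phi_n$ be smooth functions of $z$ with $1\le\phi_i\le\Phi$, and put $\phi=\max_i\phi_i$. In a given cone define $V_k=\sum_m|\gamma^{k,m}|$ and
$$\Upsilon_k=\sum_{m,i}\phi_i(z_{k,m})|\gamma_i^{k,m}|+K\Big[\sum_{m<m'}Q(\gamma^{k,m},\gamma^{k,m'})-\sum_ma(\gamma^{k,m})\Big].$$
If $K\delta$ is small, then $V_k/2\le\Upsilon_k\le2\Phi V_k$ for $k\le N$. We pass from level $k$ to level $k+1$ in three steps.

*Transport.* A piece of wave with speed $\sigma$ moves from $m$ to $m+\operatorname{sgn}(\sigma-\xi_k)$, with the convention $\operatorname{sgn}0=-1$. Its weight changes by
$$h\big[\phi_{i,t}+(\sigma+\chi(\sigma,\xi_k))\phi_{i,x}\big]+O(C_Th^2),\qquad \chi(\sigma,\xi):=\Lambda\operatorname{sgn}(\sigma-\xi)-\sigma .$$
The bracket in $\Upsilon$ is unchanged by cutting. Indeed, areas are additive, and $Q$ vanishes on the two parts of one fan.

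*Exit.* Let $X_k$ be the total strength leaving the cone. Removing these waves lowers $\Upsilon$ by at least $(1-CK\delta)X_k\ge X_k/2$.

*Interaction.* By (13), the linear part of $\Upsilon$ changes by at most
$$\sum_m\big[-2c+C\Phi(I+\delta c)+C\phi(z')e\big].$$
The bracket changes by at most $\sum_m[-I+C\delta(I+c+e)]$. Take $K=C\Phi+2$, and then $\delta$ with $CK\delta\le1/2$. The total change is at most $\sum_m[-(I+c)+C_1\phi(z')e]$. Here $C_1$ is structural; in particular it does not depend on $\Phi$.

Combining the three steps gives
$$\begin{aligned}
\Upsilon_{k+1}-\Upsilon_k+\tfrac12X_k+\sum_m(I+c)\le{}&h\sum_{m,i}\int\big(\phi_{i,t}+\sigma\phi_{i,x}+C_1\omega\phi\big)(z_{k,m})\,d\mu_i^{k,m}\\
&+h\sum_{m,i}\phi_{i,x}(z_{k,m})\int\chi(\sigma,\xi_k)\,d\mu_i^{k,m}\\
&+C_1\Phi h^2\sum_m|\kappa(z_{k,m},U^k_m)|+C_Th^2 .
\end{aligned} \tag{14}$$
Taking first $\phi_i\equiv1$, we obtain
$$\sum_{k<N}\Big(X_k+\sum_m(I+c+e)\Big)\le C_T. \tag{15}$$

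From now on we require $\delta_0\le1/(2C_1)$ and set $\Phi=2e^{2C_1(M+1)}$. This fixes $K$ and $\delta$ independently of $T$.

**Lemma 8.** There are smooth weights with $1\le\phi_i\le\Phi$ such that
$$\phi_{i,t}+\sigma\phi_{i,x}+C_1\omega\phi\le0\qquad\text{for } z\in\Delta_T,\ |\sigma-\lambda_i(z,0)|\le\eta/2.$$

*Proof.* Let $w_0(z)$ be the supremum of $\int\omega_0\,dt$ over forward curves in $\Gamma_0$ starting at $z$. For $i\ge1$, define $w_i$ in the same way from $\omega_1$ and $\Gamma_i$. Then $0\le w_0\le M$ and $0\le w_i\le\delta_0$.

These functions are lower semicontinuous, hence measurable. To see this, write $\dot y$ as a convex combination of the two extreme allowed speeds, with a measurable coefficient depending on $t$. For a fixed coefficient, the curve depends continuously on its starting point.

Let $z,\sigma$ be as in the statement. Short segments of slope $\sigma$ near $z$ belong to both $\Gamma_0$ and $\Gamma_i$. Along them, $w_0$ and $w_i$ decrease by at least $\int\omega_0\,dt$ and $\int\omega_1\,dt$ respectively. Mollify at a sufficiently small scale, averaging over later times. With $\partial_\sigma^\circ=\partial_t+\sigma\partial_x$, the mollified functions satisfy
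$$\partial_\sigma^\circ w_0\le-\omega_0+\tfrac12e^{-T},\qquad \partial_\sigma^\circ w_i\le-\omega_1+\tfrac12e^{-T}\qquad\text{on }\Delta_T .$$
Put $B=\exp(2C_1(w_0+e^{-t}))$ and $\phi_i=B(1+2C_1w_i)$. Then $\phi\le2B\le\Phi$ and $\partial_\sigma^\circ\phi_i\le-2C_1B(\omega_0+\omega_1)$. ∎

### 4.3 Deterministic sampling

**Lemma 9.** Under (12), for every smooth $\zeta(z,\sigma)$ and every $i$,
$$h\sum_{k<N}\sum_m\int\zeta(z_{k,m},\sigma)\,\chi(\sigma,\xi_k)\,d\mathfrak m_i^{k,m}=o(1),$$
uniformly in $N$ and in the cone.

*Proof.* Let $\mathfrak n_k=\sum_m\zeta(z_{k,m},\cdot)\,\mathfrak m_i^{k,m}$. These measures have bounded mass. By (13) and (15),
$$\sum_{k<N}\|\mathfrak n_{k+1}-\mathfrak n_k\|_*\le C_{T,\zeta}.$$
For a smooth $\psi(\sigma,\xi)$, let $\bar\psi(\sigma)$ be its mean over $\xi\in[-\Lambda,\Lambda]$. Equidistribution, together with equicontinuity of the $\sigma$-derivatives, gives
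$$h\max_{k\le T/h}\Big\|\sum_{j<k}\big(\psi(\cdot,\xi_j)-\bar\psi\big)\Big\|_{C^2}\to0 .$$
Summation by parts therefore yields
$$h\sum_{k<N}\big\langle\mathfrak n_k,\psi(\cdot,\xi_k)-\bar\psi\big\rangle=o(1). \tag{16}$$
The same holds for the positive measures $\mu_k=\sum_m\mu_i^{k,m}$, and $|\mathfrak n_k|\le C_\zeta\mu_k$.

The function $\chi$ has mean zero in $\xi$. Given $\epsilon>0$, choose smooth $\psi_1,\psi_2$ with $|\chi-\psi_1|\le\psi_2$ and $\bar\psi_2\le\epsilon$. This is done by smoothing in a thin band around $\sigma=\xi$. It follows that $|\bar\psi_1|\le\epsilon$.

Apply (16) to $(\mathfrak n_k,\psi_1)$ and to $(\mu_k,\psi_2)$. The sum in the lemma is then bounded by $C_{T,\zeta}\,\epsilon+o(1)$. Since $\epsilon$ is arbitrary, the lemma follows. ∎

### 4.4 Closing the induction

Put $n_k=h^2\sum_m\kappa_1(z_{k,m})$, summed over the state nodes of the largest cone. Convergence of Riemann sums gives
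$$\sum_kn_k\le CM+o(1),\qquad h^2\sum_{k,m}\kappa_0(z_{k,m})\le C\varepsilon+o(1),\qquad y_0\le C\varepsilon+o(1).$$
Sum (14), using Lemmas 8 and 9. In every cone,
$$V_N+\sum_{k<N}X_k\le C\Phi\Big(\varepsilon+\sum_{k<N}n_ky_k\Big)+o(1). \tag{17}$$

To bound a state at level $N$, follow the left edge of its cone. This edge lies on a line in $\Gamma_*$. The waves between the left state of the leftmost fan and its sampled state leave the cone. So (11) gives, along the edge,
$$|U^{k+1}_{m+1}|\le\big(1+Ch\omega(z_{k,m})\big)|U^k_m|+h|(b+\Lambda p)(z_{k,m},0)|+CX_k+C_Th^2 .$$
Gronwall's inequality and (17) imply
$$y_N\le C(M)\Big(\varepsilon+\sum_{k<N}n_ky_k\Big)+o(1).$$
This also holds at all earlier levels. A second use of Gronwall's inequality gives
$$y_N\le C'(M)\,\varepsilon+o(1). \tag{18}$$
Choose $\varepsilon_0$ with $C'(M)\varepsilon_0\le\delta/2$. For small $h$ the induction closes, and (18) holds throughout the largest cone. The constant $C'(M)$ does not depend on $T$.

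## 5. Limits are admissible solutions

### 5.1 Compactness and consistency

By (18), $u^h$ has locally bounded variation in $x$, uniformly in $h$. Moreover,
$$|U^{k+1}_m-U^k_{m\pm1}|\le C|\gamma^{k,m}|+C_Th .$$
By Helly's theorem and a diagonal argument in $T$, every sequence $h\to0$ has a subsequence along which $u^h(t)\to u(t)$ in $L^1_{loc}$, locally uniformly in $t$. Clearly $u(0)=u_0$.

At each time, the measures $\sum_m(u^+-u^-)\delta_{x_m}$ converge to $D_xu-p(t,x,u)\,dx$ in distributions. Hence (18) gives $\mathcal N_t(u(t))\le C_*\varepsilon$. We decrease $\varepsilon_0$ so that $C_*\varepsilon_0\le\delta_0$.

By (5), a fan satisfies $\int\sigma\,d\nu=f(z,u^+)-f(z,u^-)$. Consequently
$$W(\xi)=\frac{u^-+u^+}2-\frac{f(z,u^+)-f(z,u^-)}{2\Lambda}-\frac1{2\Lambda}\int\chi(\sigma,\xi)\,d\nu .$$
Insert this in (11) and use $f_x+Ap+b=g$. Writing $f^k_m=f(z_{k,m},U^k_m)$, and likewise $g^k_m$, we get
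$$U^{k+1}_m=\frac{U^k_{m-1}+U^k_{m+1}}2-\frac{f^k_{m+1}-f^k_{m-1}}{2\Lambda}+hg^{k+1}_m-\frac1{2\Lambda}\int\chi(\sigma,\xi_k)\,d\nu^{k,m}+O\big(C_Th(h+|\gamma^{k,m}|)\big).$$
This is the Lax–Friedrichs scheme with two extra terms. Multiply by $2\Lambda h\,\zeta(z_{k,m})$, where $\zeta$ is a test function, and sum by parts. The sampling term tends to zero by Lemma 9, and the last term contributes $O(h)$. Thus $u$ is a weak solution.

### 5.2 Structure of BV solutions

We use the following standard facts; see [AFP, Chapter 3] and [BDL, Section 2]. Consider a bounded weak solution, continuous in time with values in $L^1_{loc}$, whose variation in $x$ is locally bounded. It is locally Lipschitz in time with values in $L^1_{loc}$, and hence belongs to $BV_{loc}$.

There are countably many $C^1$ curves $x=y(t)$ such that, for almost every $t$, each point $(t,x)$ is one of the following:

- a point of approximate continuity;
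- an approximate jump on one of these curves, with speed $\dot y(t)$, satisfying the Rankine–Hugoniot relations for $f(t,x,\cdot)$.

By Lipschitz continuity in time, the blow-ups at such a point converge in $L^1_{loc}$ at each fixed rescaled time. In particular, the limiting states are $u(t,x\pm)$.

### 5.3 Liu's condition

Along a further subsequence, the positive measures
$$\mathsf M^h=\sum_{k,m}\mathbf 1_{[kh,(k+1)h)}(t)\,dt\otimes\delta_{x_m}\otimes\mu^{k,m}$$
converge weakly to a measure $\mathsf M$ in $(t,x,\sigma)$.

Let $\zeta(z)$ be smooth and supported in the interior of $\Delta_T$, and let $\psi(\sigma)$ be smooth. Sum the increments of $\sum_m\zeta(z_{k,m})\langle\mu^{k,m},\psi\rangle$ over $k$. The transport computation of Section 4.2, together with (13), (15) and Lemma 9, gives
$$\Big|\int(\zeta_t+\sigma\zeta_x)\,\psi(\sigma)\,d\mathsf M\Big|\le C_T\|\zeta\|_\infty\|\psi\|_{C^2}.$$
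By density this holds for $\zeta\in C^1_c$.

Let $x=y(t)$ be one of the jump curves, restricted to a compact arc inside $\Delta_T$. Take $\zeta=\epsilon\,\varphi(t)\,\vartheta((x-y(t))/\epsilon)$, with $\varphi,\vartheta\in C_c^\infty$ and $\vartheta'(0)=1$. Letting $\epsilon\to0$ gives
$$\int_{\{x=y(t)\}}\varphi(t)\,\psi(\sigma)\,(\sigma-\dot y)\,d\mathsf M=0 .$$
Since $\varphi$ and $\psi$ are arbitrary, $\sigma=\dot y(t)$ holds $\mathsf M$-almost everywhere on the curve.

With $k=\lfloor t/h\rfloor$, define
$$\mathcal E_{h,\epsilon}(t)=\sum_{|x_m-y(t)|\le\epsilon}\int|\sigma-\dot y(t)|\,d\mu^{k,m}.$$
We have shown that $\lim_{\epsilon\to0}\limsup_{h\to0}\int\mathcal E_{h,\epsilon}\,dt=0$. By Fatou's lemma, $\liminf_\epsilon\liminf_h\mathcal E_{h,\epsilon}(t)=0$ for almost every $t$.

Fix such a $t$ at which $z=(t,y(t))$ is a jump with speed $\lambda=\dot y(t)$. In this paragraph and the next ones, $u^\pm$ denote its states and $i$ its family. Choose $\epsilon_j\to0$, and then $h_j\ll\epsilon_j$, so that $\mathcal E_{h_j,\epsilon_j}(t)\to0$. By $L^1$ convergence, we can also arrange that there are state nodes on the two sides of $y(t)$, within distance $\epsilon_j$, whose values tend to $u^\pm$.

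Join these two values by the path formed by the intervening wave curves and the straight segments in (11). This path has bounded length. The segments have total length $O(\epsilon_j)$. Waves of families other than $i$ have total length $O(\mathcal E_{h_j,\epsilon_j})$, because their speeds stay away from $\lambda$.

Sum (5) along the path and freeze the coefficients at $z$. At every point $w$ of an $i$-wave, with corresponding value $v$, we obtain
$$f(z,w)-f(z,u^-)-\lambda(w-u^-)=v\,r_i(z,w)+o(1). \tag{19}$$

Suppose $s=l_i\cdot(u^+-u^-)>0$; the other sign is symmetric. Along the path, $l_i\cdot(w-u^-)$ goes from $o(1)$ to $s+o(1)$. Its total increase outside the $i$-waves of positive strength is $o(1)$. So for each $\tau\in(0,s)$ there are points on such waves with $l_i\cdot(w-u^-)\to\tau$. At these points $v\ge0$.

Passing to the limit in (19) and applying Lemma 5 gives $\lambda\le\lambda_H(\tau)$. Thus $u$ is admissible.

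## 6. Uniqueness and stability

### 6.1 Results used for homogeneous systems

Let $\mathcal B(U)$ be smooth and strictly hyperbolic near a closed ball centered at $0$. It need not be a Jacobian. By [BB, Theorem 1 and Sections 13, 15], the vanishing viscosity limits for $U_t+\mathcal B(U)U_x=\epsilon U_{xx}$ form a semigroup $\mathcal S_t$. Its invariant domain contains all data with $\|U\|_\infty+TV(U)\le\delta_1$, and it has these properties.

**(S1)** Trajectories are Lipschitz in time in $L^1$, $TV(\mathcal S_tU)\le L_1TV(U)$, and
$$\int_{x_1}^{x_2}|\mathcal S_tU-\mathcal S_t\tilde U|\le L_1\int_{x_1-\Lambda_1t}^{x_2+\Lambda_1t}|U-\tilde U| .$$

**(S2)** Let $x_1<\bar x<x_2$, and let $U^\flat$ solve $U^\flat_t+\mathcal B(U(\bar x))U^\flat_x=0$ with data $U$. Then
$$\limsup_{h\to0}\frac1h\int_{x_1+\Lambda_1h}^{x_2-\Lambda_1h}|\mathcal S_hU-U^\flat(h)|\le C_{\mathcal B}\,TV\big(U;(x_1,x_2)\big)^2 .$$

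We also use the following result; see [Bi2, BDL].

**(S3)** For a conservative system, every sufficiently small Liu-admissible shock is a trajectory of the semigroup.

The constants $\delta_1,L_1,\Lambda_1$ can be taken uniform on a neighbourhood of any $C^\infty$-compact set of strictly hyperbolic matrix fields. Otherwise there would be a convergent sequence $\mathcal B_j\to\mathcal B_\infty$ along which they degenerate. Pass to a subsequence with $\|\mathcal B_j-\mathcal B_\infty\|_{C^j}\le e^{-j}$. Using disjoint bump functions, construct a smooth field $\mathcal B(\varsigma,U)$ with $\mathcal B(1/j,\cdot)=\mathcal B_j$ for large $j$. Adjoin the equation $\varsigma_t+\Lambda'\varsigma_x=0$, with $\Lambda'$ large. Applying [BB] to this single system, with constant $\varsigma$, gives a contradiction.

Interpolating fluxes in the same way shows that the threshold in (S3) is uniform for the family $f(z,\cdot)$. This family is precompact modulo constants, by (H).

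### 6.2 A local homogeneous system

Rescale around a point $z_0$ by $z=z_0+\varrho(t',x')$, and drop the primes. Adjoin the unknowns $y_1=x-\Lambda t$ and $y_2=x+\Lambda t$. The original point $z$ is an affine function of $(y_1,y_2)$. So $U=(u,y_1,y_2)$ solves the homogeneous system
$$u_t+A(z,u)u_x-\varrho\,q(z,u)\,y_{1,x}=0,\qquad y_{1,t}+\Lambda y_{1,x}=0,\qquad y_{2,t}-\Lambda y_{2,x}=0 .$$
As $\varrho\to0$, its matrix $\mathcal B$ tends in $C^\infty$ to $\operatorname{diag}(A(z_0,u),\Lambda,-\Lambda)$, locally uniformly in $z_0$. By (H), these limits form a precompact, uniformly strictly hyperbolic family. Thus fixed structural constants $\delta_1,L_1$ and $\Lambda_1\ge\Lambda$ work for all $z_0$ in a compact set, once $\varrho$ is small.

Let $u$ be an admissible solution with $\sup_t\mathcal N_t\le\delta_0$. Restrict $U(t)$ to $(-\ell_0,\ell_0)$ and extend it by its one-sided limits. Choose the structural constants $\delta_0,\ell_0$ small, and then $\varrho$ small. Then $U(t)$ lies in the domain of $\mathcal S$ for $0\le t\le\ell_0/\Lambda_1$. Put $\mathcal J(t)=[-\ell_0+\Lambda_1t,\ \ell_0-\Lambda_1t]$.

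**Lemma 10.** $U(t)=\mathcal S_tU(0)$ on $\mathcal J(t)$.

*Proof.* By (S1), the increment over $[\tau,\tau+h]$ of the function
$$\tau\mapsto\int_{\mathcal J(t)}|\mathcal S_{t-\tau}U(\tau)-\mathcal S_tU(0)|$$
is at most $L_1\mathcal R(\tau,h)$ in absolute value, where
$$\mathcal R(\tau,h)=\int_{\mathcal J(\tau+h)}|U(\tau+h)-\mathcal S_hU(\tau)|=O(h).$$
So it suffices to prove that $\mathcal R(\tau,h)=o(h)$ for almost every $\tau$.

Add the vertical lines at rational positions to the curves of Section 5.2. For each pair of curves, the variation of $U(t)$ on the open interval between them is a bounded, lower semicontinuous function of $t$. Almost every $\tau$ is a Lebesgue point of all these functions. For almost every $\tau$, the description in Section 5.2 also holds, and all jumps at time $\tau$ satisfy Liu's condition. Fix such a $\tau>0$.

Given $\epsilon>0$, choose points $x_0<\dots<x_N$ in $(-\ell_0,\ell_0)$, lying on these curves at time $\tau$, such that
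$$\mathcal J(\tau)\subset[x_0,x_N],\qquad \theta_j:=TV\big(U(\tau);(x_{j-1},x_j)\big)\le\epsilon .$$
Let $\Lambda_2$ exceed $\Lambda_1$ and the absolute values of the characteristic speeds and of the slopes of the chosen curves near $\tau$.

*Near $x_j$.* The blow-up of $U$ at $(\tau,x_j)$ is a constant, or an admissible shock with constant $(y_1,y_2)$. For constant $(y_1,y_2)$, the viscous system reduces to that of a frozen conservation law. By (S3), the blow-up is a trajectory of $\mathcal S$. Hence (S1) gives
$$\int_{|x-x_j|\le\Lambda_2h}|U(\tau+h)-\mathcal S_hU(\tau)|=o(h).$$

*Between the points.* Let $\mathcal I(t)=(x_{j-1}+\Lambda_2(t-\tau),\ x_j-\Lambda_2(t-\tau))$. Choose $\bar x\in(x_{j-1},x_j)$ and put $\mathcal B_0=\mathcal B(U(\tau,\bar x))$. By Volpert's chain rule,
$$U_t+\mathcal B_0U_x=(\mathcal B_0-\bar{\mathcal B})D_xU,$$
where $\bar{\mathcal B}$ is the average of $\mathcal B$ between the one-sided values of $U$.

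Let $\theta(t)$ be the variation of $U(t)$ between the two curves, so that $\theta(\tau)=\theta_j$. By $L^1$ continuity in time,
$$\sup_{\mathcal I(t)}|U(t)-U(\tau,\bar x)|\le\theta(t)+\theta_j+o(1)\qquad(t\to\tau).$$
Integrate along the characteristics of $\mathcal B_0$. Since $\tau$ is a Lebesgue point of the bounded function $\theta$,
$$\int_{\mathcal I(\tau+h)}|U(\tau+h)-U^\flat(h)|\le C_{\mathcal B}\int_\tau^{\tau+h}\big(\theta(t)+\theta_j+o(1)\big)\theta(t)\,dt\le2C_{\mathcal B}h\theta_j^2+o(h).$$

Combining these bounds with (S2) gives
$$\limsup_{h\to0}\mathcal R(\tau,h)/h\le C'_{\mathcal B}\sum_j\theta_j^2\le C'_{\mathcal B}\,\delta_1\epsilon .$$
Since $\epsilon$ is arbitrary, the lemma follows. ∎

### 6.3 End of the proof of Theorem 1

Apply Lemma 10 and (S1) to two admissible solutions, and integrate over the spatial position of $z_0$. In the original variables, for $0\le t-t_0\le\varrho\ell_0/(2\Lambda_1)$,
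$$\|u(t)-\tilde u(t)\|_{L^1(-\ell,\ell)}\le2L_1\,\|u(t_0)-\tilde u(t_0)\|_{L^1(-\ell-2\varrho\ell_0,\ \ell+2\varrho\ell_0)} .$$
One value of $\varrho$ works on all of $[0,T]\times[-\ell',\ell']$, where $\ell'=\ell+4\Lambda_1T+1$. Finitely many iterations prove (b).

By Section 5, every sequence $h\to0$ has a subsequence converging to an admissible solution with $\mathcal N_t\le C_*\varepsilon\le\delta_0$. By (b), all these limits coincide. This proves (c) and the existence statement in (a).

Finally, consider a smooth convex entropy pair. By Volpert's chain rule, the entropy production of a BV solution, after the source terms are subtracted, is concentrated on its jumps. By (S3), each admissible jump is a vanishing viscosity limit for the frozen conservation law. Its entropy production is therefore nonpositive. This completes the proof of (a). ∎
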